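\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}
\newcommand\sfu{{\sf u}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Parabolic equations measurable in two variables]
{$C^{1+\alpha}$-regularity of all $L_p$-viscosity solutions of nonlinear
parabolic equations measurable in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

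\begin{abstract}
We consider uniformly parabolic equations
$\partial_tv+H(v,Dv,D^2v,t,x)=0$ without convexity assumptions.
The principal part of $H$ may be merely measurable in any two of the
variables $t,x^1,\dots,x^d$, provided that its mean oscillation in the
others is small. We prove that every $L_p$-viscosity solution is then in
$C^{1+\alpha}_{\loc}$. The lower-order terms need not be continuous and may
grow quadratically in $Dv$. With three variables in place of two the
result is false. The main step is a comparison principle for equations
that depend measurably on two variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bS$ be the space of symmetric $d\times d$ matrices with the norm
$|M|=(\operatorname{tr}M^2)^{1/2}$, and let $H(\sfu,t,x)$ be a Borel function of
$$
\sfu=(\sfu',\sfu''),\quad \sfu'=(\sfu'_0,[\sfu'])\in\bR\times\bR^d,\quad
\sfu''\in\bS,\quad (t,x)\in\bR^{d+1}.
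$$
We write $H[v]=H(v,Dv,D^2v,t,x)$, where $D$ acts in $x$, and use the same
notation for other operators. This paper is about the equation
\begin{equation}\label{eq}
\partial_tv+H[v]=0
\end{equation}
in $\Pi=[0,T)\times\Omega$, where $\Omega\subset\bR^d$ is a bounded $C^{1,1}$
domain. Put $\partial'\Pi=\bar\Pi\setminus\Pi$ and
$$
B_r=\{|x|<r\},\quad C_r=[0,r^2)\times B_r,\quad C_r(t,x)=(t,x)+C_r .
$$
Throughout, $p\in(d+2,\infty)$, and $\ell$ denotes affine functions of $x$.
We use the notion of solution from \cite{CKS}.

\begin{definition}\label{def}
A function $\phi$ \emph{touches $v$ from above} at $(t_0,x_0)$ if, for some $r>0$,
the maximum of $v-\phi$ over $C_r(t_0,x_0)$ is attained at $(t_0,x_0)$.
A function $v\in C(\Pi)$ is an \emph{$L_p$-viscosity subsolution} of \eqref{eq} if
$$
\lim_{r\downarrow0}\esssup_{C_r(t_0,x_0)}
\big[\partial_t\phi+H(v,D\phi,D^2\phi,t,x)\big]\ge0
$$
whenever $\phi\in W^{1,2}_p$ touches $v$ from above at $(t_0,x_0)\in\Pi$.
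If only $\phi\in C^{1,2}$ are admitted, $v$ is a \emph{$C$-viscosity subsolution}.
Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

Krylov \cite[Theorem 2.1]{Kr} proved that the boundary value problem for
\eqref{eq} has \emph{at least one} viscosity solution of class $C^{1+\alpha}_{\loc}$
if the principal part of $H$ is measurable in $t$ and has uniformly small
oscillation in $x$. In \cite{Kr14} he obtained such a solution for
positively homogeneous principal parts that are measurable in $t$ and VMO in $x$,
with the free term in a Morrey class. Since uniqueness is not available, these
theorems say nothing about other solutions. The results of Wang \cite{Wa}, of Crandall,
Kocan, and \'Swi\c{e}ch \cite{CKS}, and of da Silva and Teixeira \cite{ST} do concern
all solutions. They follow Caffarelli \cite{Ca}, and require
the oscillation to be small in all of the variables, including $t$.

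We prove that \emph{every} $L_p$-viscosity solution is in $C^{1+\alpha}_{\loc}$
if the principal part is measurable in \emph{two} variables, $(t,x^1)$ or
$(x^1,x^2)$, and has small \emph{mean} oscillation in the rest. We also extend the
existence theorem of \cite{Kr} to this class. The number two is
optimal, even for linear equations.

When there are no other variables, $C^{1+\alpha}$-estimates are classical;
see Nirenberg \cite{Ni} and Kruzhkov \cite{Kz}. For linear equations in higher
dimensions with coefficients measurable in two space variables,
Dong and Krylov \cite{DK} proved $W^2_q$ and $W^{1,2}_q$ estimates for $q$ close to $2$.
Dong and Kim \cite{DKim} proved partial Schauder estimates for strong solutions when the
coefficients are H\"older continuous in the remaining variables.
By Dong and Li \cite{DL}, for any $q>2$ the $W^{1,2}_q$ estimate can fail for
$\partial_t+a(t,x^1)D_{11}$. So even in the linear case our result cannot be obtained
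from the embedding of $W^{1,2}_p$. For nonlinear operators that jump across one $C^{1,\alpha}$
interface, see Jesus and Soria-Carro \cite{JS}.

To reach all solutions we prove a comparison principle for
$\partial_tv+F(D^2v,y)=0$, where $y$ is the pair of distinguished variables and $F$
is only measurable in $y$. For coefficients measurable in all variables
uniqueness can fail, as Nadirashvili \cite{Na} showed for elliptic equations with $d\ge3$.
To our knowledge this comparison principle is new.

\section{Main results}

Fix $\delta\in(0,1]$ and let $\bS_\delta$ be the set of $a\in\bS$ with eigenvalues in
$[\delta,\delta^{-1}]$. We call a function of $M\in\bS$ and other arguments
\emph{$\delta$-elliptic} if it is Lipschitz in $M$ and its gradient in $M$ lies in
$\bS_\delta$ wherever it exists. For $\kappa\in(1,2)$ and a cylinder $C$ set
$$
[v]_{C^\kappa(C)}=\sup\frac{|v(t,x)-v(s,x)|}{|t-s|^{\kappa/2}}
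+\sup\frac{|Dv(t,x)-Dv(s,\tilde x)|}{(|t-s|^{1/2}+|x-\tilde x|)^{\kappa-1}},
$$
the suprema being over pairs of points of $C$. We write $v\in C^\kappa_{\loc}(\Pi)$ if
this is finite for each $C=C_r(t,x)$ with $\bar C\subset\Pi$.

\begin{definition}\label{model}
The class $\cF_\delta$ consists of the Borel $\delta$-elliptic functions $\bar F(M,t,x)$ with
$\bar F(0,t,x)=0$ which, after a rotation of the $x$-coordinates, depend on $(t,x)$ only through
$$
\text{(P)}\quad y=(t,x^1)\qquad\text{or}\qquad\text{(E)}\quad y=(x^1,x^2).
$$
\end{definition}

Our first result concerns the model equations
\begin{equation}\label{meq}
\partial_th+\bar F[h]=0,\qquad \bar F\in\cF_\delta .
\end{equation}

\begin{theorem}\label{T1}
{\rm(i)} Let $u,v\in C(\bar\Pi)$ be an $L_p$-viscosity subsolution and supersolution
of \eqref{meq}, respectively. If $u\le v$ on $\partial'\Pi$, then $u\le v$ in $\Pi$.

{\rm(ii)} For each $g\in C(\bar\Pi)$, equation \eqref{meq} has a unique $L_p$-viscosity solution
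$h\in C(\bar\Pi)$ equal to $g$ on $\partial'\Pi$. It does not depend on $p$.

{\rm(iii)} There are $\kappa>1$ and $N$, depending only on $d,\delta$, such that for all
$\bar F\in\cF_\delta$ and all $L_p$-viscosity solutions $h\in C(\bar C_1)$ of \eqref{meq} in $C_1$
\begin{equation}\label{decay}
\inf_\ell\sup_{C_r}|h-\ell|\le Nr^\kappa\sup_{C_1}|h|,\qquad 0<r\le1 .
\end{equation}
\end{theorem}

Let $\kappa_*=\kappa_*(d,\delta)\in(1,2]$ be the supremum of those $\kappa\le2$ for which
(iii) holds with some $N=N(d,\delta,\kappa)$. Fix
$$
\bar\kappa\in(1,\kappa_*),\qquad \kappa=\min\Big(\bar\kappa,\,2-\frac{d+2}p\Big),
$$
constants $K_0,K_1,K_2\ge0$, $R_0\in(0,1]$, $\hat R_0\in(0,\infty]$, and a nonnegative
$\bar G\in L_p(\Pi)$. The next assumption contains a parameter $\theta>0$.

\begin{assumption}\label{A}
We have $H(\sfu,t,x)=F(\sfu'_0,\sfu'',t,x)+G(\sfu,t,x)$ with Borel $F$ and $G$ satisfying the following.

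(i) $F$ is continuous in $\sfu_0'$ and $\delta$-elliptic, and $F(\sfu'_0,0,t,x)=0$.

(ii) $|G(\sfu,t,x)|\le K_2|[\sfu']|^2+K_0|\sfu'|+\bar G(t,x)$.

(iii) For each $s_0\in\bR$ and each $C=C_r(t_0,x_0)\subset\Pi$ with $r\le R_0$ there is
$\bar F\in\cF_\delta$ such that for every $M\in\bS$
$$
\frac1{|C|}\int_C\sup_{|s-s_0|<\hat R_0}\big|F(s,M,t,x)-\bar F(M,t,x)\big|\,dxdt
\le K_1+\theta|M| .
$$
\end{assumption}

The rotation, and the choice between (P) and (E), may change from one cylinder to another,
in the spirit of the variably partially VMO coefficients of \cite{Kr09}. Here is the main result.

\begin{theorem}\label{T2}
There are $\theta=\theta(d,\delta,\bar\kappa)>0$ and $N=N(d,\delta,\bar\kappa,p,K_0)$ such that,
under Assumption \ref{A}, every $L_p$-viscosity solution $v$ of \eqref{eq} belongs to
$C^\kappa_{\loc}(\Pi)$. Moreover, let $0<r<R\le R_0$, $C=C_R(t,x)\subset\Pi$, and
$J=K_1+K_0\sup_C|v|+\|\bar G\|_{L_p(C)}$. If
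\begin{equation}\label{small}
\osc_Cv<\hat R_0,\qquad NK_2\big(\osc_Cv+R^\kappa J\big)\le1,
\end{equation}
then
\begin{equation}\label{est}
[v]_{C^\kappa(C_r(t,x))}\le N(R-r)^{-\kappa}\osc_Cv+NJ .
\end{equation}
\end{theorem}

For existence we use the continuity conditions of \cite{Kr}:

(a) for any $\sfu_0$ and $(t_0,x_0)\in\Pi$, $H(\cdot,t,x)$ is continuous at $\sfu_0$
uniformly for $(t,x)$ near $(t_0,x_0)$;

(b) $H$ is continuous in $[\sfu']$ uniformly in $\sfu''\in\bS$, $(t,x)\in\Pi$, and $\sfu'_0$ in
bounded sets.

\begin{theorem}\label{T3}
Let Assumption \ref{A} hold with $K_2=0$ and a sufficiently small
$\theta=\theta(d,\delta,\bar\kappa)>0$. Let $H$ be continuous in $\sfu$ and $\delta$-elliptic,
and let $g\in C(\bar\Pi)$. Then there is $v\in C^\kappa_{\loc}(\Pi)\cap C(\bar\Pi)$ equal to $g$
on $\partial'\Pi$, which is a $C$-viscosity solution of \eqref{eq} under {\rm(a)} and an
$L_p$-viscosity solution under {\rm(b)}. It satisfies \eqref{est} whenever \eqref{small} holds.
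\end{theorem}

\begin{remark}
In the setting of \cite[Theorem 2.1]{Kr}, Assumption \ref{A} holds with $\delta/2$ in
place of $\delta$, $K_2=0$, and $\bar F=F(s_0,M,t,x_0)$, and the inequality in (iii) is true
pointwise. Thus Theorem \ref{T3} contains that theorem, except that we let $N$ depend on $p$.
The heat equation shows that this dependence is needed as $p\downarrow d+2$.
\end{remark}

\begin{remark}
Estimate \eqref{est} is false for $\kappa>2-(d+2)/p$, by the heat equation, and for
$\kappa>\kappa_*$, by the definition of $\kappa_*$. So the range of exponents is optimal
up to the endpoint $\kappa_*$. We do not determine the value of $\kappa_*$.
\end{remark}

Theorems \ref{T2} and \ref{T3} both fail if a third variable is admitted in Definition \ref{model}.
The following is a variant of an example of Silvestre \cite{Si}.

\begin{theorem}\label{T4}
Let $d\ge2$, $\alpha\in(0,1)$, and $\Pi=[0,2)\times B_1$. There are $\delta>0$, a Borel
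$\bS_\delta$-valued $a(t,x^1,x^2)$, and $g\in C(\bar\Pi)$ such that the problem
$\partial_tv+a^{ij}D_{ij}v=0$, $v=g$ on $\partial'\Pi$, has an $L_p$-viscosity solution, and each of its
$C$-viscosity solutions $v\in C(\bar\Pi)$ satisfies $v(1,x)=(2^{\alpha/2}-1)|(x^1,x^2)|^\alpha$.
\end{theorem}

For the triple $(x^1,x^2,x^3)$, gradient estimates are excluded by the elliptic examples of Safonov \cite{Sa}.

\begin{remark}
Theorem \ref{T2} does not extend to all $C$-viscosity solutions. Indeed, take $a(t)$ whose
essential range on each interval is all of $\bS_\delta$. The solution from Theorem \ref{T4} is then
a $C$-viscosity solution of $\partial_tv+a^{ij}(t)D_{ij}v=0$.
\end{remark}

\begin{example}
Consider the Isaacs equation
$$
\partial_tv+\inf_\alpha\sup_\beta\big[a^{\alpha\beta}_{ij}(v,t,x)D_{ij}v+b^{\alpha\beta}(v,Dv,t,x)\big]=0
$$
with countable sets of indices and Borel data. Let the $\bS_\delta$-valued $a^{\alpha\beta}$ be continuous in
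$(v,x^2,\dots,x^d)$, or else in $(v,t,x^3,\dots,x^d)$, uniformly in all arguments and indices. Let
the $b^{\alpha\beta}$ obey the bound in Assumption \ref{A}\,(ii). Then Theorem \ref{T2} applies
with small enough $R_0$ and $\hat R_0$.
\end{example}

Let us outline the proof. All solutions of \eqref{meq} with given boundary data lie between
the Sobolev solutions of two cut-off equations. These equations are due to Krylov \cite{Kr17},
who also used them to study uniqueness \cite{Kr18}. Our main task is to show that the two
solutions approach each other at a rate independent of $\bar F$.

We regularize them by sup- and inf-convolutions, as in Jensen's method \cite{Je}, and apply the
Aleksandrov--Krylov--Tso argument \cite{Tso} to the difference $w$. On the contact set the Jacobian
is at most $|\partial_tw|\prod_i|D_{ii}w|$. All but two of these factors are bounded, owing to the
convolutions. On each plane of the variables $y$ we insert a function of two variables that
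coincides with the regularized subsolution on the contact set. The planar theory then bounds the other two factors
in $L_q$ with $q>2$. Hence the Jacobian is uniformly integrable, and there
must be contact points with Hessians of controlled size. At these points the cut-off is inactive, and
the usual contradiction follows. Once Theorem \ref{T1} is known, we apply
Caffarelli's iteration \cite{Ca}.

\section{Auxiliary results about cut-off equations}

Set $P(M)=\max\{a^{ij}M_{ij}:a\in\bS_{\delta/2}\}$. For $K>0$ and a $\delta$-elliptic $F$
vanishing at $M=0$, put
$$
F_K^+(M)=\max\big(F(M),P(M)-K\big),\quad F^-_K(M)=\min\big(F(M),K-P(-M)\big).
$$
These functions are $\delta/2$-elliptic and vanish at $M=0$. The substitution
$v\to-v$, $F(M)\to-F(-M)$ interchanges their roles. Since
$(\delta/2)|M|\le P(M)-F(M)\le N|M|$, there is $c_0=c_0(d,\delta)>0$ such that
\begin{equation}\label{cut}
F^\pm_K=F\ \text{ if }|M|\le c_0K,\qquad F^+_K=P-K\ \text{ if }|M|\ge2K/\delta .
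\end{equation}
Also $P-K\le F^+_K\le P$.

We use the following standard facts. Let $w\in W^{1,2}_{d+1}(\Pi)$ satisfy
\begin{equation}\label{lin}
\partial_tw+a^{ij}D_{ij}w+b^iD_iw+cw+f=0
\end{equation}
with $\bS_{\delta/2}$-valued $a$ and $|b|,|c|\le K_0$. By the Krylov--Safonov theory \cite{Kr87}, the
supremum and the modulus of continuity of $w$ in $\bar\Pi$ are controlled by those of its boundary
values, $\|f\|_{L_{d+1}}$, $d,\delta,K_0$, and $\Pi$. If $b=0$ and $c=0$, the Aleksandrov estimate gives
\begin{equation}\label{abp}
w\le\max_{\partial'\Pi}w+N(d,\delta,\Pi)\|f_+\|_{L_{d+1}(\Pi)} .
\end{equation}
If also $f=0$, then $w$ admits an interior H\"older estimate in terms of $\sup|w|$, $d$, and $\delta$.
Next, for uniformly parabolic equations that are Lipschitz in the gradient, a.e.\ sub- and
supersolutions of class $W^{1,2}_p$ are $L_p$-viscosity sub- and supersolutions \cite{CKS}.

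The existence theorem we need is the special case of \cite[Theorems 1.7 and 1.9]{Kr17}
in which the principal part is $P$.

\begin{theorem}[Krylov]\label{TK}
Let $\tilde H(\sfu,t,x)$ be measurable, continuous in $\sfu$, and $\delta/2$-elliptic. Suppose that
$|\tilde H(\sfu,t,x)-P(\sfu'')|\le K_0|\sfu'|+f(t,x)$ with $f\in L_p(\Pi)$, and let $g\in W^{1,2}_p(\Pi)$.
Then the problem $\partial_tu+\tilde H[u]=0$ a.e.\ in $\Pi$, $u=g$ on $\partial'\Pi$, has a solution with
$$
\|u\|_{W^{1,2}_p(\Pi)}\le N(d,\delta,p,K_0,\Pi)\big(\|f\|_{L_p(\Pi)}+\|g\|_{W^{1,2}_p(\Pi)}+\sup_\Pi|u|\big).
$$
\end{theorem}

The next lemma repeats an argument from \cite[Section 6]{Kr}.

\begin{lemma}\label{limit}
Let $H$ be continuous in $\sfu$ and $\delta$-elliptic, with $|H(\sfu',0,t,x)|\le K_0|\sfu'|+\bar G$.
Let smooth $g_n$ converge to $g$ uniformly on $\bar\Pi$. Then the problems
\begin{equation}\label{vn}
\partial_tv_n+\max\big(H[v_n],P[v_n]-n\big)=0\ \text{ in }\Pi,\qquad v_n=g_n\ \text{ on }\partial'\Pi,
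\end{equation}
have solutions $v_n\in W^{1,2}_p(\Pi)$, a subsequence of which converges uniformly to some $v$.
Suppose that $H$ is independent of $\sfu'$, or that $Dv_n\to Dv$ locally uniformly along this subsequence.
Then $w=v$ is an $L_p$-viscosity solution of
\begin{equation}\label{frozen}
\partial_tw+H\big(v(t,x),Dv(t,x),D^2w,t,x\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{TK} provides $v_n$. These functions satisfy equations \eqref{lin} with $|f|\le\bar G$, so they are
equibounded and equicontinuous.

Suppose that $\phi\in W^{1,2}_p$ touches $v$ from above at $(t_0,x_0)$ and that
$\partial_t\phi+H(v,Dv,D^2\phi,t,x)\le-\varepsilon<0$ a.e.\ in a small $C=C_r(t_0,x_0)$.
Add a small multiple of $t-t_0+|x-x_0|^2$ to $\phi$. This keeps the left-hand side negative
and makes $(v-\phi)(t_0,x_0)>\max_{\partial'C}(v-\phi)$. In $C$ the function $v_n-\phi$ satisfies \eqref{lin}
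with $b=0$, $c=0$, and free term
$$
f_n=\partial_t\phi+\max\big(H(v_n,Dv_n,D^2\phi,t,x),P[\phi]-n\big).
$$
By dominated convergence $(f_n)_+\to0$ in $L_{d+1}(C)$, and \eqref{abp} gives a contradiction in the limit.
The supersolution property is proved in the same way.
\end{proof}

\section{Auxiliary results about functions of two variables}

In both cases of Definition \ref{model} we write $x=(x',x'')$, where $x'$ is the spatial part of $y$,
and denote by $z$ the $d-1$ variables other than $y$. Thus $z=x''$ in case (P) and $z=(t,x'')$ in case (E).
In low dimensions $x''$ is absent. For functions of $y$ we use the following notation:
$$
\begin{array}{c|c|c}
&\text{(P)}&\text{(E)}\\ \hline
Q_r&[0,r^2)\times(-r,r)&\{|y|<r\}\\
\cW_q&W^{1,2}_q&W^2_q\\
\cD\phi&(\partial_t\phi,D_{11}\phi)&(D_{ij}\phi)_{i,j\le2}\\
\Lambda\phi&\partial_t\phi+D_{11}\phi&D_{11}\phi+D_{22}\phi\\
\Lambda'\phi&\partial_t\phi-D_{11}\phi&(D_{11}\phi-D_{22}\phi,\,2D_{12}\phi)
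\end{array}
$$
We also set $\partial'Q_r=\bar Q_r\setminus Q_r$ and
$$
\cL^\pm\phi=\Lambda\phi\pm k|\Lambda'\phi|,\qquad k=\frac{4-\delta^2}{4+\delta^2}<1 .
$$
Inequalities involving $\cL^\pm$ of continuous functions are understood in the $C$-viscosity sense.
In case (P) touching is one-sided in $t$, as in Definition \ref{def}.

For $a\in\bS_{\delta/2}$ and $\phi=\phi(y)$ we have
$\partial_t\phi+a^{ij}D_{ij}\phi=s(\Lambda\phi+b\cdot\Lambda'\phi)$ with $|b|\le k$. Here
$s=(1+a^{11})/2$ in case (P) and $s=(a^{11}+a^{22})/2$ in case (E), so $s\ge\delta/2$.
Hence, for $\psi=\phi(y)+\chi(z)$, at any point
\begin{equation}\label{split}
\partial_t\psi+P[\psi]\ge0\quad\Longrightarrow\quad
\cL^+\phi\ge-N(d,\delta)\big(|\partial_t\chi|+|D^2\chi|\big).
\end{equation}
A symmetric statement holds for $\cL^-$.

The next lemma inserts a regular function between a subsolution and a supersolution. The
estimates in its proof are classical ones of Cordes, Nirenberg \cite{Ni}, and Kruzhkov \cite{Kz} type.

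\begin{lemma}\label{insert}
There are $q>2$, $\beta\in(0,1)$, and $N$, depending only on $\delta$, with the following property.
Let $U,V\in C(\bar Q_{2r})$ satisfy
$$
U\le V,\quad |U|,|V|\le A,\quad \cL^+U\ge-Ar^{-2},\quad\cL^-V\le Ar^{-2}\quad\text{in }Q_{2r}.
$$
Then there is $W\in\cW_q(Q_r)$ such that $U\le W\le V$ in $Q_r$ and
\begin{gather}
\|\cD W\|_{L_q(Q_r)}\le NAr^{-2}|Q_r|^{1/q},\label{Wq}\\
\inf_{\ell=\ell(x')}\sup_{Q_s}|W-\ell|\le NA(s/r)^{1+\beta},\qquad 0<s\le r.\label{Wb}
\end{gather}
\end{lemma}

\begin{proof}
By scaling let $r=A=1$. Take a smooth $\zeta\ge0$ equal to $0$ on $Q_1$ and to $1$ on $\partial'Q_2$,
and replace $U,V$ with $U-\zeta,V+\zeta$. Then $U\le0\le V$ on $\partial'Q_2$ and, with an absolute constant $N_1$,
\begin{equation}\label{strict}
\cL^+U\ge1-N_1,\qquad\cL^-V\le N_1-1 .
\end{equation}

For $f\in L_q(Q_2)$ let $Sf\in\cW_q(Q_2)$ solve $\Lambda W=f$, $W=0$ on $\partial'Q_2$.
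The operator $\Lambda'S$ is bounded in $L_4$, and its norm in $L_2$ is at most $1$. Indeed,
$|\Lambda W|^2-|\Lambda'W|^2$ equals $4\partial_tWD_{11}W$ in case (P) and $4\det D^2W$ in case (E).
Its integral over $Q_2$ is, respectively, $2\int|D_1W(0,x^1)|^2dx^1$ or $\int_{\partial Q_2}|DW|^2$.
By the Riesz--Thorin theorem we can fix $q>2$ with $k\|\Lambda'S\|_{L_q\to L_q}<1$.

Let $\sigma_n(s)$ be $1$ for $s\le-1/n$, $-1$ for $s\ge0$, and linear in between. Consider the problem
\begin{equation}\label{pen}
\Lambda W+\sigma_n(W-U)\big(k|\Lambda'W|+N_1\big)=0\ \text{ in }Q_2,\qquad W=0\ \text{ on }\partial'Q_2 .
\end{equation}
For $\tilde W\in C(\bar Q_2)$ the map $f\mapsto-\sigma_n(\tilde W-U)(k|\Lambda'Sf|+N_1)$ is a contraction in $L_q$.
Its fixed point depends continuously on $\tilde W$ and satisfies $\|f\|_{L_q}\le N$.
Since $\cW_q(Q_2)$ is compactly embedded in $C(\bar Q_2)$, Schauder's theorem applied to $\tilde W\mapsto Sf$
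gives a solution $W=W_n$ of \eqref{pen} with $\|W\|_{\cW_q(Q_2)}\le N(\delta)$.

We claim that $U-1/n\le W\le V$. Suppose that $\max(U-W)>1/n$. The maximum points then form a compact subset
of the relatively open set $\{W<U-1/n\}\subset Q_2$, on which $\cL^+W=-N_1$ a.e. Average $W(y+\cdot)$ with a smooth
kernel supported in $Q_\varepsilon$. By the convexity of $\cL^+$, the resulting smooth functions satisfy
$\cL^+W^\varepsilon\le-N_1$ in a fixed neighborhood of that compact set, and they converge there to $W$ uniformly.
For small $\varepsilon$, $W^\varepsilon$ touches $U$ from above in this neighborhood, contrary to \eqref{strict}.
On $\{W>V\}$ we have $W>U$, hence $\cL^-W=N_1$, and the same argument gives $W\le V$.

Next we check \eqref{Wb} for $W=W_n$. In case (E) it follows from Morrey's embedding.
In case (P), \eqref{pen} has the form $\partial_tW+aD_{11}W=f$ with $N^{-1}\le a\le N$ and $|f|\le N$. So
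$w=D_1W$ is a weak solution of $\partial_tw+D_1(aD_1w)=D_1f$. By the De Giorgi--Nash theorem \cite[Chapter III]{LSU},
$|w-w(0)|\le Ns^\beta$ in $Q_{2s}$ for $s\le1/2$. By Caccioppoli's inequality the mean of
$|D_{11}W|^2$ over $Q_s$, and hence that of $|\partial_tW|^2$, is at most $Ns^{2\beta-2}$.
Therefore the mean of $W(t,\cdot)$ over $(-s,s)$ varies by at most $Ns^{1+\beta}$ for $0\le t\le s^2$.
Together with the bound on $w-w(0)$ this gives \eqref{Wb}.

Any uniform limit of a subsequence of $W_n$ has the required properties.
\end{proof}

\section{Estimating the difference of solutions of two cut-off equations}

Let $\bar F\in\cF_\delta$ and $g\in W^{1,2}_\infty(\Pi)$. By Theorem \ref{TK} the problems
\begin{equation}\label{uK}
\partial_tu_K^\pm+\bar F^\pm_K[u^\pm_K]=0\ \text{ in }\Pi,\qquad u_K^\pm=g\ \text{ on }\partial'\Pi,
\end{equation}
have solutions in $W^{1,2}_p(\Pi)$. By \eqref{abp} they are unique, and hence independent of $p$.

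\begin{theorem}\label{gap}
Let $|g|\le1$, let $\omega_0$ be a modulus of continuity of $g$, and let $\varepsilon\in(0,1)$.
There is $\bar K=\bar K(d,\delta,\Pi,\omega_0,\varepsilon)$ such that $u^+_K-u^-_K\le9\varepsilon$ in $\Pi$
for all $K\ge\bar K$ and all $\bar F\in\cF_\delta$.
\end{theorem}

\begin{proof}
Write $u=u^+_K$ and $v=u^-_K$. Both satisfy \eqref{lin} with $b=0$, $c=f=0$. So $|u|,|v|\le1$, and they have a
modulus of continuity $\omega$, in the Euclidean metric of $\bR^{d+1}$, depending only on $d,\delta,\Pi,\omega_0$.

Rotate the coordinates so that $\bar F=\bar F(M,y)$. We may assume that $\bar F$ is continuous. Indeed, its
mollifications $\bar F^n$ in $y$ belong to $\cF_\delta$, and $\max_{|M|\le2K/\delta}|\bar F^n-\bar F|\to0$ in
$L_{d+1}(\Pi)$. By \eqref{cut} and \eqref{abp}, the corresponding solutions converge to $u$ and $v$ uniformly.

Suppose that $u-v>9\varepsilon$ somewhere. We will bound $K$. Below, the constants $N$ depend only on
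$d,\delta,\Pi,\omega_0,\varepsilon$.

\emph{Step 1. Regularization.} Fix $\rho\in(0,1)$ with $\omega(3\rho)\le\varepsilon$, and put
$\lambda=\rho^2/4$, $\gamma=\varepsilon/T$. Choose $\mu\in(0,\lambda]$ so small that, for points of $\bar\Pi$,
\begin{equation}\label{mu}
|\bar F(M,y_1)-\bar F(M,y_2)|<\gamma\quad\text{if}\quad|M|\le c_0K,\ \ |y_1-y_2|\le4\sqrt\mu .
\end{equation}
The number $\mu$ depends on $\bar F$ and $K$, but no constant $N$ will depend on $\mu$. Set
\begin{align*}
U(y,z)&=\max_{(\bar y,\bar z)\in\bar\Pi}\Big[u(\bar y,\bar z)-\frac{|y-\bar y|^2}{2\mu}-\frac{|z-\bar z|^2}{2\lambda}\Big],\\
V(y,z)&=\min_{(\bar y,\bar z)\in\bar\Pi}\Big[v(\bar y,\bar z)+\frac{|y-\bar y|^2}{2\mu}+\frac{|z-\bar z|^2}{2\lambda}\Big]
+\gamma(T-t)+5\varepsilon,
\end{align*}
and $w=U-V$. The functions $U$ and $-V$ are semiconvex on $\bR^{d+1}$. For $(y,z)\in\bar\Pi$ the extremal points
lie within distance $\rho$ of $(y,z)$ and satisfy $|y-\bar y|\le2\sqrt\mu$. Hence
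\begin{equation}\label{w}
u-v-6\varepsilon\le w\le u-v-3\varepsilon\quad\text{in }\bar\Pi .
\end{equation}
Wherever the derivatives exist in $\bar\Pi$,
\begin{equation}\label{zz}
D^2_{x''}U\ge-\lambda^{-1}I,\quad D^2_{x''}V\le\lambda^{-1}I,\quad
\text{and in case (E)}\quad|\partial_tU|+|\partial_tV|\le N .
\end{equation}

Let $\Pi_s$ be the set of points at distance greater than $s$ from $\bR^{d+1}\setminus\Pi$.
Suppose that $\phi(y)$ touches $U(\cdot,z_0)$ from above at $y_0$, where $(y_0,z_0)\in\Pi_\rho$, and let $(\bar y,\bar z)$ be an
extremal point for $U(y_0,z_0)$. Then $\phi(y-\bar y+y_0)+|z-z_0|^2/(2\lambda)$ touches $u$ from above at $(\bar y,\bar z)$.
Since $\partial_tu+P[u]\ge0$ in the viscosity sense, \eqref{split} applies. Arguing likewise for $V$, we find that
for each $z$, on the $z$-section of $\Pi_\rho$,
\begin{equation}\label{slice}
\cL^+U(\cdot,z)\ge-N,\qquad\cL^-V(\cdot,z)\le N .
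\end{equation}

\emph{Step 2. The contact set.} Within distance $3\rho$ of $\partial'\Pi$ we have $u-v\le2\varepsilon$,
and so $w\le-\varepsilon$. Take a point where $u-v>9\varepsilon$ and increase its time coordinate by $3\rho$.
This gives $(t_*,x_*)\in\Pi$ with $t_*\ge3\rho$ and, by \eqref{w}, $w(t_*,x_*)\ge\varepsilon$.
Put $L=\varepsilon/(4\operatorname{diam}\Omega)$ and
\begin{gather*}
\Gamma(t,x)=\min\big\{\ell(x):\ |D\ell|\le L,\ \ell\ge w\text{ on }[t,T]\times\bar\Omega\big\},\\
E=\big\{(t,x)\in[t_*,T]\times\bar\Omega:\ w=\Gamma\ge0\big\}.
\end{gather*}
The function $\Gamma$ is continuous, $w\le\Gamma\le\max_{\bar\Pi}w$, and $E$ is a compact subset of $\Pi_{2\rho}$.
Almost everywhere on $E$ the functions $U,V$ have second-order Taylor expansions, and
\begin{equation}\label{sign}
\partial_tw\le0,\qquad D^2w\le0 .
\end{equation}
We claim that
\begin{equation}\label{tso}
1\le N\int_E|\partial_tw\,\det D^2w|\,dxdt .
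\end{equation}
Let $w_n$ be mollifications of $w$, with $n$ large, and let $E_n$ be the corresponding sets. If $|D\ell|\le L$ and
$\varepsilon/3<\ell(x_*)<2\varepsilon/3$, then $\ell>0$ in $\bar\Omega$ and $\ell(x_*)<w_n(t_*,x_*)$.
At the last time when $\max_{\bar\Omega}(w_n(t,\cdot)-\ell)=0$, this maximum is attained at a point of $E_n$ with $x\in\Omega$.
Thus the image of $E_n$ under the map $(Dw_n,\,w_n-(x-x_*)\cdot Dw_n)$ contains $B_L\times(\varepsilon/3,2\varepsilon/3)$.
The Jacobian of this map has absolute value $|\partial_tw_n\det D^2w_n|$, which gives \eqref{tso} for $w_n$ and $E_n$.
By semiconvexity and \eqref{sign} for $w_n$, these Jacobians are bounded on $E_n$ uniformly in $n$. They converge a.e., and
$\limsup E_n\subset E$. So \eqref{tso} follows from Fatou's lemma.

\emph{Step 3. Higher integrability on $E$.} For each $(t_0,x_0)$ there is $\ell$ such that $\Gamma\le\ell$ for
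$t\ge t_0$, with equality at $(t_0,x_0)$. If $\phi$ touches $(V+\Gamma)(\cdot,z)$ from below at that point,
then $\phi-\ell$ touches $V(\cdot,z)$ from below there. Hence \eqref{slice} implies
$\cL^-(V+\Gamma)(\cdot,z)\le N$. In addition, $U\le V+\Gamma$, with equality on $E$.

Fix $z$ and let $r=\rho/10$. Cover the section $E_z$ by at most $N$ sets $y_j+Q_r$ that meet it.
The sets $y_j+\bar Q_{2r}$ lie in the $z$-section of $\Pi_\rho$. In each of them Lemma \ref{insert} gives $W$ with
$U\le W\le V+\Gamma$ in $y_j+Q_r$ and $\|\cD W\|_{L_q}\le N$. On $E_z\cap(y_j+Q_r)$ we have $W=U$.
Derivatives of two functions agree a.e.\ on the set where the functions agree. Applying this twice along coordinate
lines, we get $\cD U=\cD W$ a.e.\ on this set. Summing in $j$ and integrating in $z$, we obtain
\begin{equation}\label{mq}
\int_Em^q\,dxdt\le N,\qquad\text{where}\quad m:=1+|\cD U| .
\end{equation}

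\emph{Step 4. Pointwise bounds.} We show that a.e.\ on $E$
\begin{equation}\label{point}
|\partial_tw\,\det D^2w|\le Nm^2,\qquad|D^2U|+|D^2V|\le N_1m .
\end{equation}
By \eqref{sign}, $|\Lambda'w|\le-\Lambda w$. Therefore \eqref{slice} gives
$$
N\ge\cL^-(U-w)\ge\cL^-U+(1-k)|\Lambda w|,
$$
so that $|\Lambda w|\le Nm$. Consider the $d+1$ nonnegative numbers $-\partial_tw$, $-D_{11}w$, \dots, $-D_{dd}w$.
The two that correspond to $y$ have sum $|\Lambda w|$. The others are at most $N$ by \eqref{zz}.
Hadamard's inequality now gives the first bound in \eqref{point}. We also get $|D^2w|\le Nm$ and $|\partial_tU|\le Nm$.

Write $D^2U=\left(\begin{smallmatrix}X&Z^*\\ Z&Y\end{smallmatrix}\right)$ according to $x=(x',x'')$.
We have $|X|\le m$, and $-\lambda^{-1}I\le Y\le\lambda^{-1}I$ by \eqref{zz} and \eqref{sign}. It remains to estimate $Z$.
Let $(\bar t,\bar x)$ be an extremal point for $U(t,x)$, and let $B=-\lambda Z/3$. By the definition of $U$, for small $(\tau,\eta,\zeta)$,
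\begin{multline*}
u(\bar t+\tau,\bar x'+\eta,\bar x''+\zeta)\le U(t+\tau,x'+\eta,x''+B\eta)\\
+\frac{|x''-\bar x''+B\eta-\zeta|^2}{2\lambda}+\text{const},
\end{multline*}
with equality at the origin. There the $\tau$-derivative of the right-hand side is $\partial_tU$, and its Hessian in $(\eta,\zeta)$ is the form
\begin{multline*}
X\eta\cdot\eta+2Z\eta\cdot B\eta+YB\eta\cdot B\eta+\lambda^{-1}|B\eta-\zeta|^2\\
\le X\eta\cdot\eta-\frac\lambda3|Z\eta|^2+\frac2\lambda|\zeta|^2 .
\end{multline*}
Since $\partial_tu+P[u]\ge0$ in the viscosity sense, we get $0\le Nm-(\delta\lambda/6)|Z|^2$. This completes the proof of \eqref{point}.

\emph{Step 5. Conclusion.} Take a point of $E$ at which the Taylor expansions exist and \eqref{point} holds.
Translates of $U$ and $V-\gamma(T-t)$ touch $u$ from above and $v$ from below at the respective extremal points. Hence
$$
\partial_tU+\bar F^+_K(D^2U,y_1)\ge0,\qquad\partial_tV+\bar F^-_K(D^2V,y_2)\le-\gamma,
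$$
where $|y_1-y_2|\le4\sqrt\mu$. If $N_1m\le c_0K$, then \eqref{cut}, \eqref{sign}, and \eqref{mu} give
\begin{align*}
0\le\partial_tU+\bar F(D^2U,y_1)&\le\partial_tV+\bar F(D^2V,y_1)\\
&<\partial_tV+\bar F(D^2V,y_2)+\gamma\le0,
\end{align*}
which is impossible. Thus $m>c_0K/N_1$ a.e.\ on $E$. By \eqref{tso}, \eqref{point}, and \eqref{mq},
$$
1\le N\int_Em^2\,dxdt\le NK^{2-q}\int_Em^q\,dxdt\le NK^{2-q}.
$$
As $q>2$, this bounds $K$.
\end{proof}

\section{Main estimate for the model equations}

Andrews \cite{An} combined a H\"older estimate of $\partial_tu$ with the planar elliptic theory to treat
equations in two space variables. The next proof makes a similar reduction, by way of Lemma \ref{insert}.

\begin{theorem}\label{strong}
There are $\alpha\in(0,1)$ and $N$, depending only on $d,\delta$, with the following property. If $\bar F\in\cF_{\delta/2}$ and
$u\in W^{1,2}_p(C_1)$ satisfies $|u|\le1$ and $\partial_tu+\bar F[u]=0$ a.e., then
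$$
\inf_\ell\sup_{C_r}|u-\ell|\le Nr^{1+\alpha},\qquad0<r\le1 .
$$
\end{theorem}

\begin{proof}
We may assume that $\bar F=\bar F(M,y)$. The function $u$ and its differences in the variables $z$ satisfy
\eqref{lin} with $b=0$, $c=f=0$. The standard iteration of the Krylov--Safonov estimate for difference quotients
\cite[Section 5.3]{CC} shows that $u$ is Lipschitz in $z$ on $C_{3/4}$ with constant $N$. One more application bounds
the parabolic $C^\alpha$-norm of $D_{x''}u$ in $C_{1/2}$. We decrease $\alpha$ so that $\alpha<\beta$, where $\beta$ is from Lemma \ref{insert}.

Put $\chi(z)=|x''|^2$ in case (P), and $\chi(z)=t+|x''|^2$, $t\ge0$, in case (E). Let $u_0(y)$ be the restriction
of $u$ to $z=0$, and let $\xi=D_{x''}u(0)$. For $r\le1/8$, the above estimates give
\begin{equation}\label{flat}
|u(y,z)-u_0(y)-\xi\cdot x''|\le A_r:=Nr^{1+\alpha}\quad\text{if }y\in\bar Q_r,\ \chi(z)\le r^2 .
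\end{equation}
Let $e(r)=\min_{\ell(x')}\sup_{Q_r}|u_0-\ell|$. Take a minimizing $\ell$, put $\tilde u=u-\xi\cdot x''-\ell$, and set
\begin{align*}
U(y)&=\max_{\chi(z)\le r^2}\big[\tilde u(y,z)-2A_rr^{-2}\chi(z)\big]-A_r,\\
V(y)&=\min_{\chi(z)\le r^2}\big[\tilde u(y,z)+2A_rr^{-2}\chi(z)\big]+A_r .
\end{align*}
By \eqref{flat}, for $y\in\bar Q_r$ the extrema are attained where $\chi(z)<r^2$, and
$$
u_0-\ell-A_r\le U\le u_0-\ell\le V\le u_0-\ell+A_r .
$$
If $\phi$ touches $U$ from above, then $\phi+2A_rr^{-2}\chi$ touches $\tilde u$ from above. So \eqref{split} gives
$\cL^+U\ge-NA_rr^{-2}$, and similarly $\cL^-V\le NA_rr^{-2}$ in $Q_r$. The function $W$ from Lemma \ref{insert}
differs from $u_0-\ell$ by at most $A_r$ in $Q_{r/2}$. Hence, by \eqref{Wb},
$$
e(\nu r)\le N\nu^{1+\beta}e(r)+Nr^{1+\alpha},\qquad0<\nu\le1/2 .
$$
Fix $\nu$ with $N\nu^{1+\beta}\le\nu^{1+\alpha}/2$ and iterate to get $e(r)\le Nr^{1+\alpha}$.
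Since the set in \eqref{flat} contains $C_{r/2}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The class $\cF_\delta$ is invariant under $\bar F\to s^{-1}\bar F(s\,\cdot)$, $s>0$, so we may assume that $|u|\le1$.
Take a smooth $g$ with $|g|\le1$ and $|g-u|\le\varepsilon$, and let $u^\pm_K$ solve \eqref{uK}.
We have $\partial_tu^+_K+\bar F[u_K^+]\le0$ a.e. So for $\gamma>0$ the function $u^+_K+\gamma(T-t)$ cannot touch $u$ from above in $\Pi$.
Hence $u\le u^+_K+\varepsilon$, and likewise $v\ge u^-_K-\varepsilon$. By Theorem \ref{gap}, $u-v\le11\varepsilon$, and $\varepsilon$ is arbitrary.

(ii) Uniqueness follows from (i), and existence from Lemma \ref{limit} with $H=\bar F$. In this case the $v_n$ do not depend on $p$,
so neither does $h$.

(iii) By the proof of (ii), $h$ is a uniform limit of $W^{1,2}_p$-solutions of equations with operators
$\bar F^+_n\in\cF_{\delta/2}$. It remains to normalize them and apply Theorem \ref{strong}.
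\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

By $|\partial_tv+F[v]|\le\Phi[v]$ \emph{in the viscosity sense} we mean that $v$ is an $L_p$-viscosity subsolution of
$\partial_tv+F[v]+\Phi[v]=0$ and an $L_p$-viscosity supersolution of $\partial_tv+F[v]-\Phi[v]=0$.
We first remove small lower-order terms.

\begin{lemma}\label{remove}
Let $r\in\{1/2,1\}$, $\eta\in(0,1]$, and $0\le f\in L_p(C_r)$. Let $w\in C(\bar C_r)$, $|w|\le2$, be an $L_p$-viscosity subsolution of
$$
\partial_tw+P[w]+2\eta|Dw|^2+f=0 .
$$
Then there is a $C$-viscosity subsolution $\tilde w\in C(\bar C_r)$ of $\partial_t\tilde w+P[\tilde w]=0$ with
$|w-\tilde w|\le N(\eta+\|f\|_{L_{d+1}(C_r)})$, where $N=N(d,\delta)$. In particular,
$$
w\le\max_{\partial'C_r}w+2N\big(\eta+\|f\|_{L_{d+1}(C_r)}\big).
$$
\end{lemma}

\begin{proof}
Put $c=4\eta/\delta$ and $w_1=(e^{cw}-1)/c$, so that $|w_1-w|\le N\eta$. We have
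$P(M+c\,\xi\otimes\xi)\ge P(M)+2\eta|\xi|^2$. Since $p>d+2$, this change of unknown and its inverse
locally preserve the class of test functions. So $w_1$ is an $L_p$-viscosity subsolution of
$\partial_tw_1+P[w_1]+e^{12/\delta}f=0$. Let $\psi\in W^{1,2}_p(C_r)$ solve this equation with zero boundary data
(Theorem \ref{TK}). By \eqref{abp}, $|\psi|\le N\|f\|_{L_{d+1}}$. Since $P$ is subadditive, $\tilde w=w_1-\psi$ is as required.
The last assertion is the maximum principle for $\tilde w$.
\end{proof}

\begin{lemma}\label{approx}
For each $\varepsilon\in(0,1)$ there is $\eta=\eta(d,\delta,\varepsilon)\in(0,1]$ with the following property.
Let $F(M,t,x)$ be measurable and $\delta$-elliptic with $F(0,t,x)=0$. Let $\bar F\in\cF_\delta$ and $0\le f\in L_p(C_1)$ satisfy
$\|f\|_{L_{d+1}(C_1)}\le\eta$ and
\begin{equation}\label{close}
\frac1{|C_1|}\int_{C_1}|F(M,t,x)-\bar F(M,t,x)|\,dxdt\le\eta(1+|M|)\quad\forall M\in\bS .
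\end{equation}
Let $v\in C(\bar C_1)$, $|v|\le1$, satisfy $|\partial_tv+F[v]|\le\eta|Dv|^2+f$ in $C_1$ in the viscosity sense.
Then the solution $h$ of \eqref{meq} in $C_{1/2}$ with $h=v$ on $\partial'C_{1/2}$ satisfies $|v-h|\le\varepsilon$.
\end{lemma}

\begin{proof}
Below, $o(1)$ denotes quantities that depend only on $d,\delta,\varepsilon,\eta$ and tend to zero with $\eta$.

\emph{Step 1.} We use the following consequence of the weak Harnack inequality \cite[Part I]{Wa}.
Let $w\ge0$ be a $C$-viscosity supersolution of $\partial_tw-P[-w]=0$ in $C_1$, and let $w\ge1$ on at least half of
$(1/2,3/4)\times B_{1/2}$. Then $w\ge c(d,\delta)>0$ in $C_{1/2}$.

By Lemma \ref{remove}, both $v$ and $-v$ are within $N\eta$ of supersolutions of this equation.
Let $C=C_r(t,x)\subset C_1$. One of the functions $v-\inf_Cv$ and $\sup_Cv-v$ is at least $\frac12\osc_Cv$
on half of the corresponding subset of $C$. Therefore
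$$
\osc_{C_{r/2}(t,x)}v\le(1-c/2)\osc_{C_r(t,x)}v+N\eta .
$$
By iteration, there is $r=r(d,\delta,\varepsilon)\le1/4$ such that $\osc_{C_r(t,x)}v\le\varepsilon/8+o(1)$ for all
$(t,x)\in\bar C_{1/2}$. Let $g(t,x)$ be the average of $v((t,x)+\cdot)$ with a fixed smooth kernel supported in $C_r$.
Then on $\bar C_{1/2}$
$$
|g|\le1,\qquad|g-v|\le\varepsilon/8+o(1),\qquad\|g\|_{W^{1,2}_\infty}\le N(d,\delta,\varepsilon).
$$

\emph{Step 2.} Let $u^\pm=u^\pm_K$ solve \eqref{uK} in $C_{1/2}$ with this $g$. By Theorem \ref{gap} we can fix
$K=K(d,\delta,\varepsilon)$ so that $u^+-u^-\le\varepsilon/4$. Theorem \ref{TK} with exponent $d+3$ and the embedding theorem give
$|Du^\pm|\le N(d,\delta,\varepsilon)$. By \eqref{cut}, for all $M$,
$$
F(M,t,x)-\bar F^+_K(M,t,x)\le b(t,x):=\max_{|M'|\le2K/\delta}|F(M',t,x)-\bar F(M',t,x)| .
$$
Here $b\le NK$. Apply \eqref{close} at the points of an arbitrarily fine finite net in $\{|M|\le2K/\delta\}$
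and use the Lipschitz continuity in $M$. This gives $\|b\|_{L_{d+1}(C_1)}\le o(1)$.

Since $u^+\in W^{1,2}_p(C_{1/2})$, it may be added to test functions. So $w=v-u^+$ is an $L_p$-viscosity subsolution of
$$
\partial_tw+P[w]+2\eta|Dw|^2+\big(f+b+2\eta|Du^+|^2\big)=0 .
$$
Lemma \ref{remove} and the symmetric argument for $u^-$ yield
$$
u^--\varepsilon/8-o(1)\le v\le u^++\varepsilon/8+o(1)\quad\text{in }C_{1/2}.
$$
The same inequalities hold for $h$, as in the proof of Theorem \ref{T1}\,(i). Thus $|v-h|\le\varepsilon/2+o(1)$.
\end{proof}

\begin{lemma}\label{step}
There are $\nu\in(0,1/2)$ and $\eta\in(0,1]$, depending only on $d,\delta,\bar\kappa$, such that, under the hypotheses of
Lemma \ref{approx} with this $\eta$, there is $\ell$ with
$\sup_{C_\nu}|v-\ell|\le\nu^{\bar\kappa}$ and $|D\ell|\le2/\nu$.
\end{lemma}

\begin{proof}
Let $\kappa_1=(\bar\kappa+\kappa_*)/2$. Since $|h|\le1$, the definition of $\kappa_*$ gives $\ell$ with
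$\sup_{C_\nu}|h-\ell|\le N(2\nu)^{\kappa_1}$. Fix $\nu$ so that this is at most $\nu^{\bar\kappa}/2$, and use
Lemma \ref{approx} with $\varepsilon=\nu^{\bar\kappa}/2$. The bound on $D\ell$ holds because $|\ell|\le2$ in $B_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $\nu,\eta$ from Lemma \ref{step} and put $\theta=\eta$. Set $F^v(M,t,x)=F(v(t,x),M,t,x)$ and $f=K_0|v|+\bar G$.
The only property of $v\in C(\Pi)$ that we use is that, in the viscosity sense,
\begin{equation}\label{two}
|\partial_tv+F^v[v]|\le K_2|Dv|^2+K_0|Dv|+f .
\end{equation}
Condition \eqref{small} holds for all sufficiently small cylinders near any point of $\Pi$, so it suffices to prove \eqref{est}.

Let $\sigma\in(0,\eta/3]$ be a constant to be chosen depending only on $d,\delta,\bar\kappa,p$. Put
$$
\rho=\min\Big(\frac{R-r}2,\frac\sigma{1+K_0}\Big),\qquad
A=\rho^{-\kappa}\osc_Cv+\sigma^{-1}\big(K_1+\|f\|_{L_p(C)}\big).
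$$
We may assume that $A>0$. If $N$ in \eqref{small} is large enough, then $K_2A\rho^\kappa\le\sigma$.

Take a point of $C_r(t,x)$ and move the origin there. Then $\bar C_\rho\subset C$. With $r_j=\nu^j\rho$, we construct
affine $\ell_j$, starting from the constant $\ell_0=v(0)$, such that
\begin{equation}\label{ind}
\sup_{C_{r_j}}|v-\ell_j|\le Ar_j^\kappa,\qquad|D\ell_{j}-D\ell_{j-1}|\le2\nu^{-1}Ar_{j-1}^{\kappa-1}\quad(j\ge1).
\end{equation}
The first inequality is true for $j=0$. Suppose that $\ell_0,\dots,\ell_j$ have been found. Then $|D\ell_j|\le N_2A\rho^{\kappa-1}$, where
$N_2=2\nu^{-1}(1-\nu^{\kappa-1})^{-1}$. Put $s=Ar_j^{\kappa-2}$ and
$$
w(t,x)=\frac{(v-\ell_j)(r_j^2t,r_jx)}{Ar_j^\kappa},\qquad \tilde F(M,t,x)=s^{-1}F^v(sM,r_j^2t,r_jx).
$$
Take $\bar F$ from Assumption \ref{A}\,(iii) for $C_{r_j}$ and $s_0=v(0)$, and rescale it in the same way. It stays in $\cF_\delta$.
Since $\osc_Cv<\hat R_0$ and $K_1/s\le\sigma$, the two rescaled operators satisfy \eqref{close}.

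We have $|w|\le1$ in $\bar C_1$, and $Dv$ corresponds to $D\ell_j+sr_jDw$. Furthermore,
$$
K_2sr_j^2\le\sigma,\quad K_0r_j\le\sigma,\quad K_2|D\ell_j|^2/s\le N_2^2\sigma,\quad K_0|D\ell_j|/s\le N_2\sigma .
$$
Hence \eqref{two} gives $|\partial_tw+\tilde F[w]|\le3\sigma|Dw|^2+\tilde f$ in the viscosity sense, where
$$
\tilde f(t,x)=(2N_2^2+N_2+1)\sigma+s^{-1}f(r_j^2t,r_jx).
$$
The $L_p(C_1)$-norm of the last term is at most $A^{-1}r_j^{2-\kappa-(d+2)/p}\|f\|_{L_p(C)}\le\sigma$.
We now fix $\sigma$ so small that $\|\tilde f\|_{L_{d+1}(C_1)}\le\eta$. Lemma \ref{step} applied to $w$ provides $\ell$.
Since $\kappa\le\bar\kappa$, the function $\ell_{j+1}(x)=\ell_j(x)+Ar_j^\kappa\ell(x/r_j)$ satisfies \eqref{ind}.

By \eqref{ind} the $\ell_j$ converge. We conclude that at each $(t_0,x_0)\in C_r(t,x)$ the gradient $Dv$ exists,
$|Dv(t_0,x_0)|\le NA\rho^{\kappa-1}$, and
$$
|v-v(t_0,x_0)-Dv(t_0,x_0)\cdot(x-x_0)|\le NA\tau^\kappa\quad\text{in }C_\tau(t_0,x_0),\quad\tau\le\rho .
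$$
Let $(t_0,x_0),(t_1,x_1)\in C_r(t,x)$, $t_0\le t_1$, and $\tau=|t_1-t_0|^{1/2}+|x_1-x_0|$. If $\tau\le\rho/2$, then
$C_\tau(t_1,x_1)\subset C_{2\tau}(t_0,x_0)$. Comparing the two expansions we get
$$
|Dv(t_1,x_1)-Dv(t_0,x_0)|\le NA\tau^{\kappa-1},\qquad|v(t_1,x_0)-v(t_0,x_0)|\le NA\tau^\kappa .
$$
If $\tau>\rho/2$, the same follows from the bound on $Dv$ and from $\osc_Cv\le A\rho^\kappa$.
Thus $[v]_{C^\kappa(C_r(t,x))}\le NA$, which implies \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $v_n\to v$ from Lemma \ref{limit}. By \eqref{vn},
$$
|\partial_tv_n+F^+_n[v_n]|\le K_0|Dv_n|+K_0|v_n|+\bar G
$$
a.e., and hence in the viscosity sense. The operators $F^+_n$ satisfy Assumption \ref{A}\,(i), (iii) with
$\delta/2$ in place of $\delta$ and $\bar F^+_n$ in place of $\bar F$. We require $\theta$ to be admissible in Theorem \ref{T2}
also for $\delta/2$ and the exponent $(1+\kappa_*(d,\delta/2))/2$. The preceding proof and the equicontinuity of $v_n$ then
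show that the $Dv_n$ are locally equibounded and equicontinuous. So $Dv_n\to Dv$ locally uniformly, and $v$ is an $L_p$-viscosity solution of \eqref{frozen}.

If $\phi\in W^{1,2}_p$ touches $v$ at $(t_0,x_0)$, then $D\phi$ and $Dv$ are continuous and agree at that point.
Therefore $v$ satisfies \eqref{two} with $K_2=0$. By the preceding proof, now with $\delta$ and $\bar\kappa$, we get $v\in C^\kappa_{\loc}(\Pi)$ and \eqref{est}.
Finally,
$$
H(v,Dv,D^2\phi,t,x)-H(v,D\phi,D^2\phi,t,x)\to0\quad\text{as }(t,x)\to(t_0,x_0)
$$
for all such $\phi$ under (b), and for $\phi\in C^{1,2}$ under (a). So $v$ solves \eqref{eq} in the stated sense.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $\gamma=\alpha/2$ and $s=(x^1)^2+(x^2)^2$. For $t\ge0$ set
$$
u(t,x)=(2s+t)^\gamma-(s+2t)^\gamma .
$$
This function is smooth for $t>0$. The ratio of $a_1=(2s+t)^{\gamma-1}$ and $a_2=(s+2t)^{\gamma-1}$ lies in
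$[2^{\gamma-1},2^{1-\gamma}]\subset(1/2,2)$. Hence
$$
u_s=\gamma(2a_1-a_2)\qquad\text{and}\qquad-\partial_tu=\gamma(2a_2-a_1)
$$
are both positive and comparable to $(s+t)^{\gamma-1}$. The Hessian of $u$ in $(x^1,x^2)$ has the radial eigenvalue
$\lambda_1=2u_s+4su_{ss}$ and the angular eigenvalue $\lambda_2=2u_s$, and $|\lambda_1|\le N(s+t)^{\gamma-1}$.

Choose $c>0$ with $c|\lambda_1|\le-\partial_tu/2$. Let $\hat a(t,x^1,x^2)$ have the eigenvalue $c$ in the radial direction,
$(-\partial_tu-c\lambda_1)/\lambda_2$ in the angular direction, and $1$ in the other $d-2$ directions.
At $s=0$ any orthonormal pair in the plane may be used. Then $\hat a$ is $\bS_\delta$-valued for some $\delta>0$, and
$\partial_tu+\hat a^{ij}D_{ij}u=0$ for $t>0$.

Put $a(t,\cdot)=\hat a(t-1,\cdot)$ for $t>1$, $a=I$ for $t\le1$, and $g(t,x)=u((t-1)_+,x)$.
An $L_p$-viscosity solution with these data exists by Lemma \ref{limit}. Let $v\in C(\bar\Pi)$ be any $C$-viscosity solution
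with $v=g$ on $\partial'\Pi$. For $\varepsilon>0$, the function $g+\varepsilon(2-t)$ cannot touch $v$ from above
at a point of $\Pi$ with $t>1$, and $g-\varepsilon(2-t)$ cannot touch it from below there. Hence $v=g$ in $[t_0,2]\times\bar B_1$ for
each $t_0>1$. By continuity, $v(1,x)=u(0,x)=(2^\gamma-1)s^\gamma$. \qed

\end{document}
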